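\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\begin{document}

\title{Physical learning of exact solutions at minimal power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-learning circuits promise machine learning at low energy cost. Their power consumption can be reduced further by biasing the learning rule toward low dissipation, but this bias produces an error that grows with its strength. Here we show that the error can be eliminated. We introduce a local rule in which each edge stores a preferred direction for its current. Provided some solution has these directions, a linear network of any topology reaches, in finite time and from any initial conductances, exactly zero error and exactly the lowest power among all such solutions. Any nonzero error tolerance can be met in the same way. Optimizing the directions as well is intractable: it is NP-hard to improve by more than a constant factor on the guarantee given by an arbitrary solution. We also derive a sharp bound on the power that an error can save, and a control scheme that tunes the rule automatically.
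\end{abstract}

\maketitle

\section{Introduction}

The energy cost of machine learning has motivated a search for hardware that learns by means of its own physics. In a self-learning resistor network, Kirchhoff's laws perform inference, and each edge adjusts its conductance by comparing its voltage drop in a free and a nudged state. Equilibrium propagation~\cite{ep,kendall} and coupled learning~\cite{cl} are rules of this kind, and the latter has been built in the laboratory~\cite{demo}.

Many choices of conductances perform the same task while dissipating very different amounts of power. Stern, Dillavou, Jayaraman, Durian and Liu~\cite{source} added a power-minimizing term of amplitude $\lambda$ to coupled learning. Using a quadratic expansion, supported by simulations and experiments, they found an error of order $\lambda^2$ and a power saving of order $\lambda$. Their rule approaches an exact, low-power solution only as $\lambda\to0$, where the time needed to reduce the power diverges as $1/\lambda$.

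Rigorous results have since been obtained for the error alone. Contrastive learning converges globally when there are no hidden nodes~\cite{huijzer,tccl}. With hidden nodes, convergence has been proved near a nondegenerate solution~\cite{mcginnis}, and along a subsequence to a stationary point, which is a global minimum of the contrast if it lies in the interior of the allowed range~\cite{tccl}. Power minimization, however, drives conductances to the boundary of that range. To our knowledge no local rule has been shown to converge globally to an exact, power-optimal solution in networks with hidden nodes.

Here we give such a rule, with optimality taken over all solutions that have prescribed current directions. Angeris, Vu\v{c}kovi\'c and Boyd~\cite{avb} showed that fixing these directions makes the design problem convex in the voltages and currents, so that a computer can solve it. A physical learner does not control those variables. It controls the conductances, in which the problem remains nonconvex, and its currents need not have the prescribed directions during training. Our main contribution is a local dynamics for the conductances that nevertheless has a global Lyapunov function.

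In Sec.~II we bound the power that can be traded for error and show that unrestricted power minimization is NP-hard. In Sec.~III we introduce the rule and prove that it converges in finite time. In Sec.~IV we let the network set its own nudge amplitude. All results are analytical.

\section{Power and error in physical learning machines}

Consider a connected network of $n$ edges with conductances $k\in K=[k_{\min},k_{\max}]^n$, where $0<k_{\min}<k_{\max}$. A task consists of $M$ examples. We collect the drops across edge $i$ into a vector $\Delta V_i\in\mathbb R^M$, so that dot products sum over examples. Allostery tasks, used in the experiments of Ref.~\cite{source}, have $M=1$.

The ground and the inputs, which may be node voltages or edge drops, restrict $V$ to an affine space $V^0+\mathcal V$. The free state $V^F$ minimizes $P=\frac12\sum_i k_i|\Delta V_i|^2$ on this space. Its currents $I_i=k_i\Delta V^F_i$ therefore obey
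\begin{equation}
\sum_i I_i\cdot\Delta\phi_i=0\quad\text{for all }\phi\in\mathcal V .
\label{kcl}
\end{equation}
Taking $\phi=V^F-V^0$ shows that the free power is linear in the currents,
\begin{equation}
P^F=\tfrac12\sum_i I_i\cdot\Delta V^0_i .
\label{lin}
\end{equation}
It is nondecreasing in each $k_i$, and we write $P_{\min}$ for its value when all edges are at $k_{\min}$.

Let $r_a$ be the difference between an output and its desired value, with $a$ running over targets and examples. The usual error is $\mathcal L=\frac12\sum_a r_a^2$. We call $k$ a $\delta$-solution if all $|r_a|\le\delta$, and an exact solution if $\delta=0$. The lowest power of an exact solution is denoted $P_0$.

For weak nudging, and up to the choice of learning rate $\alpha$, the rule of Ref.~\cite{source} reads
\begin{equation}
\dot k_i=-\alpha\,\Delta V_i^F\cdot\big[\Delta V_i^C-(1-\tfrac\lambda2)\Delta V_i^F\big],
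\label{old}
\end{equation}
where $V^C$ is the clamped state. At zero error $V^C=V^F$, so every edge that carries current decays until it reaches $k_{\min}$. For $\lambda>0$, an exact solution is thus a fixed point only if the network with all edges at $k_{\min}$ already performs the task.

\subsection{Power saved by tolerating error}

We first ask how much an error can be worth. Take $M=1$, with sources and targets at nodes, which we call terminals. The desired voltage of a source is its imposed voltage.

Suppose that the free terminal voltages of a network $k$ are in the same order as the desired ones, including ties. Let $f$ be the increasing piecewise linear function that maps the former to the latter, and let its slopes lie in $[\mu_-,\mu_+]$. By the maximum principle, $f$ is defined at every node voltage. Set
\begin{equation}
\hat V=f(V^F),\qquad \hat k_i=\mu_+k_i\,\frac{\Delta V_i^F}{\Delta\hat V_i},
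\label{repair}
\end{equation}
with $\hat k_i=k_i$ on edges with no drop. The new currents are $\mu_+I_i$. They satisfy Eq.~\eqref{kcl}, so $\hat V$ is the free state of $\hat k$. Hence $\hat k$ performs the task exactly with the same current directions, and
\begin{equation}
k_i\le\hat k_i\le\frac{\mu_+}{\mu_-}k_i,\qquad P^F(\hat k)=\mu_+P^F(k).
\label{repair2}
\end{equation}

Now let the desired voltage of each target differ from that of every other terminal by at least $g$. A $\delta$-solution with $\delta<g/2$ is correctly ordered, and we may take $\mu_\pm=g/(g\mp2\delta)$. Whenever the ceiling leaves room for $\hat k$, and in particular when there is no ceiling,
\begin{equation}
P^F(k)\ge\Big(1-\frac{2\delta}{g}\Big)P_0 .
\label{tradeoff}
\end{equation}
Since we can take $\delta=\sqrt{2\mathcal L}$, the saving is at most of order $\sqrt{\mathcal L}$. This is the scaling of Ref.~\cite{source}, now with an explicit coefficient that is independent of the network and of the learning rule.

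The coefficient is sharp. Join a source at voltage $1$, two targets and the ground in a chain, with $Q$ parallel edges between the targets and no ceiling. Let the desired voltages be $(1\pm g)/2$, with $g\le1/3$. If $Q(g-2\delta)\ge1$, the middle stage sets the smallest possible current. This is $k_{\min}Qg$ for exact solutions and $k_{\min}Q(g-2\delta)$ for $\delta$-solutions, giving equality in Eq.~\eqref{tradeoff}.

A small error therefore saves little. Any large saving must come from choosing well among the exact solutions.

\subsection{Hardness of minimizing power}

Let $\kappa=k_{\max}/k_{\min}$. Every network has power between $P_{\min}$ and $\kappa P_{\min}$, so every exact solution is within a factor $\kappa$ of optimal. In Appendix~B we prove that this trivial guarantee is the best possible up to a constant.

\emph{For every fixed rational $\kappa\ge150$, it is NP-hard to approximate $P_0$ within a factor $\kappa/150$. This holds for allostery tasks with two sources, even if an exact solution is supplied.}

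Unless $\mathrm P=\mathrm{NP}$, no rule that can be simulated in polynomial time reaches $P_0$ on all networks. We next show that the obstacle is only the choice of current directions.

\section{Exact power minimization}

Let each edge store a fixed unit vector $b_i\in\mathbb R^M$, which we call its \emph{latch}. For $M=1$ this is a single bit. A network is \emph{admissible} if it is a $\delta$-solution whose free drops follow the latches,
\begin{equation}
\Delta V_i^F=s_ib_i,\qquad s_i\ge0 .
\label{follow}
\end{equation}
We assume that an admissible network exists; Sec.~III\,A explains how to ensure this. Let $P_b$ be the lowest admissible power. Admissible networks are those whose free state is a zero of the convex function
\begin{equation}
E(V)=\sum_a(|r_a|-\delta)_++\sum_i\min_{s\ge0}|\Delta V_i-sb_i| .
\label{E}
\end{equation}

We nudge with currents, as in equilibrium propagation. The clamped state minimizes $P(V;k)+\eta\,q\cdot V$ on $V^0+\mathcal V$, where $q$ is a subgradient of $E$ at $V^F$. The amplitude $\eta$ need not be small. Each term of $E$ involves one target or one edge, so the nudge is local. For $M=1$, a comparator switches on a current $\eta$ at each target that is out of tolerance, and across each edge whose drop opposes its latch. At its switching point a comparator may deliver any intermediate current. A nudge that depends only on the sign of the output error was used to combat hardware bias in Ref.~\cite{overclamp}.

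Our learning rule replaces the first factor in Eq.~\eqref{old} by the latch:
\begin{equation}
\dot k_i=-\alpha\,b_i\cdot\big[\Delta V_i^C-(1-\tfrac\lambda2)\Delta V_i^F\big].
\label{new}
\end{equation}
Changes that would take $k$ out of $K$ are suppressed. Solutions exist for all time (Appendix~A), and our statements apply to every solution.

\emph{There are constants $c_1,c_2$, depending only on the network, task, tolerance and latches, such that for $0<\lambda\le\eta/c_1$ and every initial condition in $K$,}
\begin{equation}
\max_a|r_a(t)|\le\delta,\quad P^F(t)=P_b\quad\text{for all }t\ge\frac{c_2}{\alpha\lambda}.
\label{main}
\end{equation}

This is our central result. With $\delta=0$, both the error and the excess power vanish exactly, at finite $\lambda$ and in finite time. Varying $\delta$ traces out the optimal error--power curve for the given latches.

To derive it, we compare the present network $k$ with an arbitrary network $k'$. Write $V,P$ and $V',P'$ for their free states and powers, and let $W=V^C-V$. Then $W\in\mathcal V$, and
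\begin{equation}
\sum_ik_i\Delta W_i\cdot\Delta\phi_i=-\eta\,q\cdot\phi\quad\text{for all }\phi\in\mathcal V .
\label{adj}
\end{equation}
Apply Eq.~\eqref{kcl} to both networks, with $\phi=W$ and with $\phi=V'-V$, and apply Eq.~\eqref{adj} with $\phi=V'-V$. This gives
\begin{align*}
\sum_i k_i'\,\Delta V'_i\cdot\Delta W_i&=0,\\
\sum_i k_i\,\Delta V'_i\cdot\Delta W_i&=\eta\,q\cdot(V-V'),\\
\sum_i k_i'\,\Delta V'_i\cdot\Delta V_i&=2P',\\
\sum_i k_i\,\Delta V'_i\cdot\Delta V_i&=2P .
\end{align*}
Combining them, we obtain a reciprocity relation of the type used in inverse conductivity problems~\cite{aless}:
\begin{multline}
\sum_i(k_i-k_i')\,\Delta V_i'\cdot\big[\Delta W_i+\tfrac\lambda2\Delta V_i\big]\\
=\lambda(P-P')+\eta\,q\cdot(V-V').
\label{id}
\end{multline}
It is exact however far apart the two networks are, and its bracket is the one in Eq.~\eqref{new}.

Now let $k'$ be admissible, so that $\Delta V'_i=s_i'b_i$, and define the weighted distance
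\begin{equation}
D(k',k)=\tfrac12\sum_is_i'\,(k_i-k_i')^2\ge0 .
\end{equation}
The weights are constant in time. Along Eq.~\eqref{new}, $\dot D$ is therefore $-\alpha$ times the left side of Eq.~\eqref{id}. Suppressing a change at a bound can only lower $\dot D$, since $k'\in K$. Convexity gives $q\cdot(V-V')\ge E(V)-E(V')=E(V)$. Hence
\begin{equation}
\dot D\le-\alpha\big[\lambda(P^F-P')+\eta E\big].
\label{lyap}
\end{equation}
The learner descends toward $k'$ in a metric that it does not know. Dropping a factor from the gradient has a similar effect in the GLM-tron algorithm for a single neuron~\cite{glm}.

Choose $k'$ to be \emph{optimal}, meaning admissible with $P'=P_b$, and let $D_0=D(k',k(0))$. Integrating Eq.~\eqref{lyap} bounds the training energy, as defined in Ref.~\cite{source}, for all $\lambda,\eta>0$:
\begin{equation}
\int_0^\tau P^F dt\le\tau P_b+\frac{D_0}{\alpha\lambda}.
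\label{energy}
\end{equation}

To finish, let $G=E+|P^F-P_b|$, and let $D_*(k)$ be the minimum of $D(k',k)$ over optimal $k'$. Appendix~A shows that there are $C_1,C_2,\epsilon>0$ such that, throughout $K$,
\begin{equation}
P^F\ge P_b-C_1E,\qquad D_*\le C_2\,G^{1+\epsilon}.
\label{bounds}
\end{equation}
Set $c_1=1+2C_1$. The first inequality gives $P^F-P_b+c_1E\ge G$. For $\eta\ge c_1\lambda$, Eq.~\eqref{lyap} then yields $\dot D\le-\alpha\lambda G$ for every optimal $k'$. Integrate from time $t$, using the $k'$ that attains $D_*(k(t))$:
\begin{equation}
Y(t)\equiv\alpha\lambda\int_t^\infty G\,dt'\le D_*(k(t))\le C_2\,G(t)^{1+\epsilon}.
\end{equation}
It follows that $\dot Y=-\alpha\lambda G\le-\alpha\lambda(Y/C_2)^{1/(1+\epsilon)}$. While it is positive, $Y^{\epsilon/(1+\epsilon)}$ thus falls at a rate of at least a constant times $\alpha\lambda$. Since $Y(0)\le\max_KD_*$, it vanishes by a time $c_2/(\alpha\lambda)$. Because $G$ is continuous and nonnegative, $G=0$ from then on, which proves Eq.~\eqref{main}.

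\subsection{Choice of latches}

Any $\delta$-solution supplies valid latches: each edge stores the direction of its own drop, or an arbitrary direction if the drop is zero. In particular, take the network produced by the rule of Ref.~\cite{source} at any $\lambda$, and let $\delta$ be its largest residual. Equation~\eqref{new} then ends within the same tolerance at equal or lower power, on every network and task.

For allostery, Eq.~\eqref{repair} shows that much less is needed. Any network with correctly ordered terminals supplies latches for an \emph{exact} solution, provided the ceiling accommodates $\hat k$. With two sources and one target whose free and desired voltages lie strictly between theirs, the untrained network will do.

The rule reaches the unrestricted global optimum whenever some optimal network follows the latches. This is automatic when the directions are forced. One case is exact regression without hidden nodes, where the data fix every drop. Another is a series-parallel network between two sources, with any number of targets and hidden nodes, whose current directions do not depend on $k$~\cite{duffin}.

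For $M=1$ on a general graph, suppose that every edge carries current in the final state. All nearby networks then follow the same latches, so this state is a local minimum of the unrestricted problem. If some edges carry no current, their latches can be reversed. The state remains admissible, so further training ends at equal or lower power. This is a physical implementation of the sign-flip descent of Ref.~\cite{avb}.

\subsection{Regression without latches}

For $M>1$ with hidden nodes, Eq.~\eqref{follow} is restrictive, and it is useful to let the directions move. Set $\delta=0$, keep only the first sum in Eq.~\eqref{E}, and use Eq.~\eqref{old} with our comparator nudge. Letting $k'\to k$ in Eq.~\eqref{id} shows that this is subgradient descent on
\begin{equation}
\Phi=\lambda P^F+\eta\sum_a|r_a| ,
\end{equation}
a classical exact penalty function~\cite{han}.

Let $k^*$ be a strict local minimum of the power among exact solutions. Call it \emph{regular} if displacements into $K$ can change $r$ in every direction, to first order. If no edge is at the ceiling, this only requires $J=\partial r/\partial k$ to have full row rank, as in Ref.~\cite{mcginnis}. Indeed $Jk^*=0$ by scale invariance, and adding a multiple of $k^*$ makes any displacement nonnegative. Appendix~C proves the following.

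\emph{If $k^*$ is regular and $\lambda/\eta>0$ is below a fixed threshold, every trajectory that starts near $k^*$ converges to it, and its error is exactly zero after a finite time.}

Thus the solution that Ref.~\cite{source} obtains in the limit $\lambda\to0$ is, when regular and isolated, an attractor at finite $\lambda$.

\section{Dynamical control of the nudge}

The threshold $c_1$ in Eq.~\eqref{main} is not known in advance. The network can find a sufficient amplitude by integrating its own violations,
\begin{equation}
\dot\eta=\beta E,\qquad\eta(0)=0,
\label{control}
\end{equation}
with any $\beta>0$. Like the control scheme of Ref.~\cite{source}, this requires one global signal.

Equation~\eqref{lyap} holds for time-dependent $\eta$. For optimal $k'$, the function $\Psi=D/\alpha+(\eta-c_1\lambda)^2/2\beta$ therefore satisfies
\begin{equation}
\dot\Psi\le-\lambda(P^F-P_b+c_1E)\le-\lambda G .
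\end{equation}
So $\eta$ stays bounded and $G$ is integrable. Bounded $\eta$ implies bounded $\dot k$, which makes $G$ Lipschitz in time. Hence $G\to0$. For \emph{every} $\lambda>0$ and every initial condition, $E\to0$ and $P^F\to P_b$.

The current sources on the edges can be omitted if time averages suffice. The derivation of Eq.~\eqref{lyap} used only that $E$ is convex and vanishes at $V'$. We may therefore replace $E$, in both the nudge and Eq.~\eqref{control}, by its first sum $E_T$. Then $\int_0^\tau\eta E_T\,dt=\frac\beta2(\int_0^\tau E_T\,dt)^2$. Integrating Eq.~\eqref{lyap} and using $P^F\ge P_{\min}$ gives, for averages over $[0,\tau]$,
\begin{align}
\langle P^F\rangle&\le P_b+\frac{D_0}{\alpha\lambda\tau},\\
\langle E_T\rangle^2&\le\frac{2\lambda(P_b-P_{\min})}{\beta\tau}+\frac{2D_0}{\alpha\beta\tau^2}.
\end{align}
These bounds are explicit, since $D_0\le\frac12n(k_{\max}-k_{\min})^2\max_is_i'$. Only the targets are nudged, and for allostery the only new element on an edge is one bit of memory.

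\section{Discussion}

We have shown that a physical learning machine need not give up accuracy in order to minimize its power. For allostery the problem separates into a discrete part, the choice of current directions, and a continuous part. A local rule solves the continuous part exactly, from any starting point and on any graph. The discrete part is NP-hard even to approximate. The trade-off that remains is a property of the task and network, and is limited by Eq.~\eqref{tradeoff}. The global convergence results also apply to elastic networks in linear response (Appendix~D).

Our analysis assumes linear elements, ideal comparators and continuous time. The constants $c_1$ and $c_2$ may grow rapidly with network size, although the bounds on the training energy and the time averages do not involve them. We have not counted the energy used by the clamped copy or the control circuitry. For regression with hidden nodes, the global result is relative to a narrow class of networks, and the unlatched result is local. Extending these guarantees to noisy, nonlinear transistor networks is a natural next step.

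\appendix

\section{Learning dynamics}

Equation~\eqref{new} is the differential inclusion $\dot k\in F(k)-N_K(k)$. Here $N_K$ is the normal cone of $K$, and $F(k)$ is the set of right-hand sides obtained from all subgradients $q$. The map $F$ is upper semicontinuous. Its values are nonempty, compact and convex, because $V^C$ is affine in $q$. On a compact convex set, such an inclusion has an absolutely continuous solution for all time from every initial point~\cite{aubin}. The same applies with Eq.~\eqref{control}, since $\eta$ is bounded on finite time intervals.

We now prove Eq.~\eqref{bounds}, writing $C$ for constants independent of $k$. We use Hoffman's bound~\cite{hoffman}: the distance from a point to a nonempty polyhedron is at most a constant times its largest violation of the defining linear constraints.

Let $\mathcal Z$ be the set of pairs $z=(V,I)$ that satisfy the input constraints, Eq.~\eqref{kcl}, the tolerances $|r_a|\le\delta$, and
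\begin{equation}
\begin{gathered}
\Delta V_i=s_ib_i,\qquad I_i=j_ib_i,\\
k_{\min}s_i\le j_i\le k_{\max}s_i,
\end{gathered}
\label{cone}
\end{equation}
where $s_i=b_i\cdot\Delta V_i$ and $j_i=b_i\cdot I_i$. The inequalities imply $s_i\ge0$. All these conditions are linear, as observed in Ref.~\cite{avb}. Setting $k_i=j_i/s_i$, with any allowed value when $s_i=0$, shows that $\mathcal Z$ is exactly the set of free states of admissible networks. It is therefore a compact polyhedron. By Eq.~\eqref{lin}, so is its subset $\mathcal Z_*$ on which the power equals $P_b$.

Let $z$ be the free state of any $k\in K$. It satisfies the input constraints and Eq.~\eqref{kcl}. If $sb_i$ is the point of the ray nearest to $\Delta V_i$, then $(sb_i,k_isb_i)$ satisfies Eq.~\eqref{cone} and lies within $CE$ of $(\Delta V_i,I_i)$. Every constraint of $\mathcal Z$ is thus violated by at most $CE$, and
\begin{equation}
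\operatorname{dist}(z,\mathcal Z)\le CE,\qquad\operatorname{dist}(z,\mathcal Z_*)\le CG .
\end{equation}
Since the power is linear in $z$, the first of these gives $P^F\ge P_b-C_1E$.

For any $z''\in\mathcal Z_*$ with conductances $k''$, Ohm's law $I_i=k_i\Delta V_i$ gives
\[
s_i''|k_i-k_i''|=|k_i\Delta V_i''-I_i''|\le C|z-z''| .
\]
Consequently
\begin{equation}
D_*(k)\le C\,|z-z''|^2\sum_{i:\,s_i''>0}\frac1{s_i''}.
\label{Dz}
\end{equation}
We need a nearby optimal state whose nonzero drops are not too small. Since $D_*$ is bounded and vanishes when $G=0$, it suffices to treat small $G>0$. Choose $z'\in\mathcal Z_*$ with $|z-z'|\le CG$. Set $\epsilon=2^{-n-2}$ and
\[
\theta_l=G^{\,1-(2^l-1)\epsilon},\qquad l=0,\dots,n+1 .
\]
These numbers satisfy
\[
G\le\theta_l\le\sqrt G,\qquad\frac{\theta_{l+1}}{\theta_l}\ge G^{-\epsilon},\qquad\frac{\theta_l^2}{\theta_{l+1}}=G^{1+\epsilon}.
\]
One of the $n+1$ intervals $(\theta_l,\theta_{l+1}]$ contains none of the $n$ drops $s_i'$. For this $l$, let $A=\{i:s_i'\le\theta_l\}$, and let $\mathcal Z_A$ be the part of $\mathcal Z_*$ on which $s_i=0$ for all $i\in A$.

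If $\mathcal Z_A$ were empty, $\max_{i\in A}s_i$ would have a positive minimum on $\mathcal Z_*$. There are finitely many sets $A$, and $\theta_l\le\sqrt G$, so this is impossible for small $G$. Hoffman's bound then supplies $z''\in\mathcal Z_A$ with $|z''-z'|\le C\theta_l$, and hence $|z''-z|\le C\theta_l$. For $i\notin A$ and small $G$,
\[
s_i''\ge\theta_{l+1}-C\theta_l\ge\theta_{l+1}/2 .
\]
Equation~\eqref{Dz} now gives $D_*\le C\theta_l^2/\theta_{l+1}=CG^{1+\epsilon}$.

\section{Hard learning tasks}

We reduce from 3-SAT. Take a formula with $m$ clauses of three distinct literals each, in which every variable occurs. Set $k_{\min}=1$ and $Q=\lfloor(\kappa-7)/3\rfloor$. We use parallel edges for brevity. A simple graph results if each edge is replaced by two paths of two edges, which have the same range of effective conductance.

The network has a source at voltage $1$, a ground, a hidden node for each literal, and a hidden hub $h$. Each variable and each clause has a target node with desired voltage $1/2$. The edges are as follows.
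\begin{itemize}
\item A variable target is joined to its two literals.
\item A clause target is joined to its three literals, the hub and the ground.
\item A literal adjacent to $d$ targets has $d$ edges to the source and $d$ edges to ground. Summed over literals, $\sum d\le9m$.
\item The hub has $m$ edges to the source and $Qm$ edges to ground.
\end{itemize}
The power is half the total current. Edges not specified below have conductance $1$.

Given an assignment, place true literals at $3/4$ and false literals at $1/4$. The currents at each variable target then balance. A false literal receives $3d/4+d/4$, which is balanced by giving its ground edges conductance $4$. Suppose that the edges from a true literal to its targets have conductances in $[1,6]$. Its outflow then lies in $[d,9d/4]$, and is balanced by source edges with conductance in $[4,9]$. It remains to balance the clauses and the hub. Let $p$ be the number of true literals in a clause.

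\emph{An exact solution always exists.} Take any assignment and put $V_h=3/4$. Give the ground edge of each clause conductance $2$, so that its outflow is $(7-p)/4$. This is balanced by conductance $(7-p)/(p+1)\in[1,7]$ on the edges from its $p+1$ neighbors at $3/4$. That value is at most $3$ if $p\ge1$. The hub is balanced by source edges with conductance in $[3Q+1,3Q+7]\subset[1,\kappa]$. This solution is computed in polynomial time.

\emph{If the formula is satisfiable, $P_0<11m$.} Use a satisfying assignment and leave all hub edges at $1$, so that $V_h=3/(2Q+4)\le1/4$. The outflow of a clause is
\[
\tfrac12+\tfrac{3-p}{4}+(\tfrac12-V_h)\in[\tfrac34,\tfrac32].
\]
Its $p\in\{1,2,3\}$ true literals supply this through equal conductances in $[1,6]$. The total source current is at most $\frac94\cdot9m+m<22m$.

\emph{If the formula is unsatisfiable, $P_0>Qm/4$.} Suppose an exact solution has $V_h\le1/2$, and call a literal true if its voltage exceeds $1/2$. Each target is a weighted average of its neighbors, with positive weights. The two literals of a variable therefore cannot both be true. A clause has one neighbor at $0$ and one at $V_h\le1/2$, so one of its literals is true. This yields a satisfying assignment, a contradiction. Hence $V_h>1/2$, and the hub sends a current greater than $Qm/2$ to ground.

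The two cases differ by a factor greater than $Q/44\ge(\kappa-10)/132\ge\kappa/150$. An approximation within that factor would decide satisfiability.

\section{Local convergence for regression}

Here $E=\|r\|_1$, and $\Lambda=\max_K|\nabla P^F|$. By regularity there is a constant $H$ with the following property. For every $u$ with $\|u\|_1=1$, some direction $d$ pointing into $K$ at $k^*$ has $|d|\le H$ and $J(k^*)d=-u$. On a small ball $B\subset K$ around $k^*$, these directions still point into $K$, and $\|(J(k)-J(k^*))d\|_1\le1/2$. Taking $u=r/\|r\|_1$, we see that at each inexact point of $B$, the error $E$ falls along $d$ at a rate of at least $1/2$.

Assume $\eta\ge8H\Lambda\lambda$. Then $\Phi$ falls along $d$ at a rate of at least $\eta/4$. Its steepest descending slope within $K$ is therefore at least $\eta/4H$ at every inexact point of $B$.

Next, for $k_0$ near $k^*$, minimize $E(k)+|k-k_0|/4H$ over $B$. A minimizer $\bar k$ obeys $|\bar k-k_0|\le4HE(k_0)$, so it is also near $k^*$. It is exact, since otherwise a step along $d$ would lower the minimized function. Hence
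\[
\Phi(k_0)\ge\lambda P^F(\bar k)+\tfrac\eta2E(k_0),
\]
which exceeds $\Phi(k^*)$ unless $k_0=k^*$. So $k^*$ is a strict local minimum of $\Phi$.

Since $P^F$ and $r$ are smooth, $\Phi+\omega|k|^2/2$ is convex on $K$ for some $\omega\ge0$. For the subgradient flow of such a function, the speed $|\dot k|$ is $\alpha$ times the descending slope, $\dot\Phi=-|\dot k|^2/\alpha$, and $e^{-\alpha\omega t}|\dot k|$ is nonincreasing~\cite{brezis}. A trajectory that starts near $k^*$ therefore stays near it, and
\[
|\dot k(t)|^2\le e^{2\alpha\omega}\int_{t-1}^t|\dot k|^2dt'\to0 .
\]
The slope eventually stays below $\eta/4H$, so $r=0$ from then on.

Every limit point of the trajectory is a critical point of $\Phi$ on $K$. The function $\Phi$ is semialgebraic, so it has finitely many critical values~\cite{bolte}. Its strict local minimum $k^*$ is thus the only critical point in a small neighborhood, and $k(t)\to k^*$.

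\section{Mechanical spring networks}

The proofs of Eq.~\eqref{main} and of the results in Sec.~IV use only that $\Delta$ is linear and injective on $\mathcal V$. They therefore apply to an unstressed spring network in linear response, provided the imposed displacements leave no zero modes. Voltages become displacements, $\Delta V_i$ becomes the extension of spring $i$, and $P^F$ becomes the elastic energy. For a single load, the latch records whether a spring is to be stretched or compressed. The rule then finds the stiffnesses that produce the desired response at the lowest energy compatible with that pattern.

\end{document}
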